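\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Fl}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\newcommand{\hyp}[1]{\medskip\noindent{\bf (#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hawking's Area Theorem for Lipschitz Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

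\begin{document}

\begin{abstract}
We study event horizons in globally hyperbolic spacetimes whose metric is only
locally Lipschitz continuous, so that the curvature is a distribution. The known
derivations of Hawking's area theorem from the null energy condition require a
much smoother metric. We prove the theorem in the Lipschitz class: every
cross-section of the horizon has locally finite area, and this area is
nondecreasing towards the future. If two cross-sections have the same finite
area, the horizon between them is of class $W^{2,p}_{\rm loc}$ for all
$p<\infty$. The proof treats the horizon as an expanding front for an eikonal
equation. It rests on an integral estimate for a slab of neighbouring fronts and
on a uniform interior cone property.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the second law of black hole mechanics, that is, the
inequality
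\begin{equation}\label{law}
\A(H\cap\Sigma_1)\le \A(H\cap\Sigma_2),
\end{equation}
for metrics of low regularity. Here $M$ is a smooth connected manifold of
dimension $N+1\ge3$, with a time-oriented metric $g$ of signature
$(-,+,\dots,+)$. The horizon $H$ is the boundary of the region $P$ from which one
can escape to infinity. The hypersurfaces $\Sigma_1$ and $\Sigma_2$ are spacelike
and Cauchy, with $\Sigma_2$ in the future of $\Sigma_1$, and $\A$ is the
$(N-1)$-dimensional Hausdorff measure of the induced Riemannian metric. Our
standing assumption is

\hyp{H1} The metric $g$ is locally Lipschitz continuous and $(M,g)$ is globally
hyperbolic.

\medskip
This regularity allows thin shells of matter, impulsive gravitational waves and
matched spacetimes; see \cite[Section 8.4]{he} and \cite{cghks}. We assume
nothing about the set where $g$ fails to be smooth, which may be all of $M$.

Our main result is that \eqref{law} holds under {\bf (H1)} and the two other
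hypotheses of the classical theorem. The first is the null energy condition,
imposed in the sense of distributions and only in $P$. The second is a
completeness condition, either on the generators of $H$ or on the light rays
which reach infinity. We obtain the law in two forms. The weak form is
\begin{equation}\label{weak}
\Box\,\one_P\ge0\quad\text{in the sense of distributions.}
\end{equation}
The strong form is a localized version of \eqref{law}, valid for every pair of
cross-sections, in which the measure $\Box\one_P$ bounds the gain of area from
below. It also yields the regularity of $H$ in the case of equality.

Let us recall what is known. Inequality \eqref{law} is due to Hawking
\cite{haw,he}, whose argument applies to piecewise smooth horizons. Chru\'sciel,
Delay, Galloway and Howard \cite{cdgh} proved it for arbitrary horizons in smooth
spacetimes and treated the case of equality. Minguzzi \cite{min} gave another
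proof, for $C^3$ metrics, based on a divergence theorem. Ketterer \cite{ket}
treated smooth weighted spacetimes. Cavalletti, Manini and Mondino
\cite[Theorem 7.3]{cmm} proved an area theorem for synthetic null hypersurfaces.
There a parametrization of the generators and a measure on $H$ are part of the
data, and an entropy convexity condition is imposed on $H$ itself; here we start
from the Ricci tensor of $g$. Distributional energy conditions have been used for
the singularity theorems, by Graf \cite{graf} for $C^1$ metrics and, in the
timelike case, by Calisti, Graf, Hafemann, Kunzinger and Steinbauer \cite{cghks}
for Lipschitz metrics; see also \cite{bsc}. To our knowledge, the area theorem
under such a condition was open even for $C^1$ metrics.

There are two obstacles. The proofs in \cite{cdgh,min} start from the
semiconvexity of $H$, an interior ball property of $P$ which is obtained from
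bounds on second derivatives of $g$. Moreover, if one mollifies $g$, the energy
condition survives only up to an error which is small in $L^1_{\rm loc}(M)$. This
says nothing along a given hypersurface, and in any case area is not continuous
under uniform convergence of hypersurfaces.

We deal with both obstacles by an idea from front propagation. If
$g=-c(t,y)^2dt^2+|dy|^2$, null hypersurfaces are level sets of solutions of the
eikonal equation
\begin{equation}\label{eik}
u_t=c(t,y)|Du|,
\end{equation}
and, once time is reversed, $P$ is a set which expands with normal velocity $c$.
Barles, Cardaliaguet, Ley and Monteillet \cite{bclm} found two substitutes for
the interior ball property when $c$ is merely Lipschitz, and used them to prove
uniqueness for nonlocal equations. One is an integral estimate on a slab
$\{a\le u\le b\}$, obtained by recognizing the integrand as a time derivative
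\cite[Proposition 5.5]{bclm}. The other holds at every time: the regularity of
extremal trajectories gives an interior cone property, and the cones control the
perimeter \cite[Theorems 5.8 and 5.9]{bclm}.

These two estimates correspond to the two forms of the area law. For
\eqref{weak}, we integrate the Raychaudhuri inequality of the mollified metric
over a slab of fronts. The curvature error becomes a volume integral, and the
remaining term is handled by the first estimate. To pass from \eqref{weak} to
\eqref{law}, we must compare the flux of $\nabla\one_P$ through a prescribed
hypersurface with the area of the cross-section. This is done with interior cones.

Several other tools are borrowed. The mollification lemma is a version for null
directions of the Friedrichs lemma of \cite{cghks}. The averaging of the error is
a segment inequality in the spirit of \cite{cc,gkos}, which \cite{cghks} uses for
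timelike geodesics. We need cones of aperture close to $\pi$; a similar
refinement, by paraboloids, appears in \cite{clm}. The relation between one-sided
Minkowski contents and area is studied in \cite{acv}. Elliptic regularity is used
for the case of equality in \cite{cdgh,min}. We point out that, for smooth metrics
and complete generators, \cite{cdgh} does not need global hyperbolicity, whereas
we use it throughout.

Section \ref{sec:def} defines geodesics, the energy condition and horizons under
{\bf (H1)}. We prove the weak form of the law in Section \ref{sec:weak} and the
strong form in Section \ref{sec:strong}. The technical results, including the
slab estimate and the cone property, are collected in Section \ref{sec:tech}.

\medskip
\noindent{\bf Notation.} We write $dv$ for the volume measure of $g$,
$\Box=\dv\nabla$ for its wave operator, and $I^\pm$, $J^\pm$ for chronological and
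causal futures and pasts. An index $k$ refers to the smooth metric $g_k$ of Lemma
\ref{approx}. In a chart, $D$ is the ordinary derivative, and $\Lc^n$, $\Hc^n$ are
the Euclidean Lebesgue and Hausdorff measures. Constants $C$ may change from line
to line.

\section{Definition of geodesics, curvature and horizons}\label{sec:def}

Causal curves are locally Lipschitz. A Cauchy hypersurface is a set met exactly
once by every inextendible causal curve, and global hyperbolicity is equivalent
to the existence of such a set \cite{sae}.

By \cite{sae}, there is a smooth globally hyperbolic metric $\hat g$ whose cones
are strictly wider than those of $g$. By \cite{bs}, there is a smooth surjective
function $t:M\to\R$, with $dt>0$ on future $\hat g$-causal vectors, whose level
sets are Cauchy for $\hat g$. We choose a smooth $g$-timelike vector field on
which $dt=1$. Its flow identifies $M$ with a product $\R\times S$ in which
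$\partial_t$ is $g$-timelike. We write $K+s$ for the translate of $K\subset M$ by
the time $s$.

We use the following facts and their time duals; see \cite{cg,sae}.
\begin{itemize}
\item[(C1)] The sets $I^+(K)$ are open, can be computed with piecewise $C^1$
timelike curves, and satisfy $I^+(J^+(K))=J^+(I^+(K))=I^+(K)$.
\item[(C2)] The causal relation is closed. If $K$ is compact and $\Sigma$ is a
smooth spacelike Cauchy hypersurface, then $J^+(K)\cap J^-(\Sigma)$ is compact.
The same holds for $\hat g$.
\item[(C3)] If metrics converge locally uniformly to $g$, a uniform limit of
their causal curves, parametrized by $t$, is $g$-causal.
\end{itemize}

In a chart, let $\Gamma(G,Q)$ be the Christoffel symbols built from the value $G$
and the derivative $Q$ of a metric. They are linear in $Q$. We set
\[
\partial g(x)=\bigcap_{\delta>0}\overline{\rm co}\,
\{Dg(x'):\ |x'-x|<\delta,\ x'\text{ is a Lebesgue point of }Dg\}.
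\]
This set is compact and convex, and it is upper semicontinuous in $x$.

\begin{definition}
A null geodesic is a $C^{1,1}_{\rm loc}$ curve $\gamma$, whose velocity is null
and future directed, such that in every chart and for almost every $\lambda$,
\begin{equation}\label{geo}
\gamma''(\lambda)\in\big\{-\Gamma(g(\gamma),Q)(\gamma',\gamma'):\
Q\in\partial g(\gamma(\lambda))\big\}.
\end{equation}
It is future complete if its interval of definition is unbounded above. If
$\gamma$ has a future endpoint, $\Lambda(\gamma)$ is the length of this interval
when $\lambda$ is scaled so that $dt(\gamma')=1$ at that endpoint.
\end{definition}

These are the Filippov solutions of the geodesic equation, the usual notion for
Lipschitz metrics \cite{ste,lls}. They are the classical solutions wherever $g$
is $C^1$.

In a chart, $\Ric$ is a sum of locally bounded functions and of first derivatives
of such functions. It can therefore be multiplied by a Lipschitz function $a$,
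through the rule $a\,\partial f=\partial(af)-f\,\partial a$.

\begin{definition}
The null energy condition holds in an open set $U$ if $\Ric(Y,Y)$ is a nonnegative
distribution for every Lipschitz null vector field $Y$ defined in a chart
contained in $U$.
\end{definition}

For $C^2$ metrics this is the usual condition.

\begin{definition}\label{def:ext}
An exterior region is an open set $P$ with $I^-(P)\subset P$, each point of which
is the initial point of a future inextendible causal curve contained in $P$. Its
horizon is $H=\partial P$. We say that $P$ is complete if every future
inextendible null geodesic contained in $H$ is future complete.
\end{definition}

The past of any family of future inextendible timelike curves is an exterior
region, and so is any union of exterior regions. By (C1),
\begin{equation}\label{past}
J^-(P)\subset P,\qquad I^-(\overline P)\subset P,\qquad
J^-(\overline P)\subset\overline P.
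\end{equation}
Geodesics need not be unique, and completeness is required of all of those
contained in $H$, in line with the convention of \cite{graf}.

In the proofs we reverse the time orientation, so that the front expands as in
\eqref{eik}. The exterior region is then written $F$ and called an
\emph{expanding region}. Thus $F$ is open, $I^+(F)\subset F$, and each of its
points is the future endpoint of a past inextendible causal curve in $F$. The
reversal affects neither $\Box$ nor the energy condition.

\section{First form of the law: a wave inequality}\label{sec:weak}

We make the following assumptions on the set $P$.

\hyp{H2} $P$ is a union of complete exterior regions.

\hyp{H3} The null energy condition holds in $P$.

\medskip
Assumption {\bf (H2)} covers the two usual situations. It holds for an exterior
region whose horizon has complete generators. It also holds for
$P=I^-(\mathscr I^+)$, where $\mathscr I^+$ is a conformal boundary near which the
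rescaled metric is smooth, provided that for each $q\in\mathscr I^+$ the future
inextendible null geodesics in $\partial I^-(q)$ end on $\mathscr I^+$. Indeed such
geodesics are complete, and $P$ is the union of the sets $I^-(q)\cap M$. In this
case nothing is assumed about the generators of $H$.

For $\varphi\in C_c^\infty(M)$ the function $\Box\varphi$ is bounded, so that the
next statement makes sense.

\begin{theorem}\label{thm:weak}
Assume {\bf (H1)}, {\bf (H2)} and {\bf (H3)}. There is a nonnegative Radon measure
$\mu$, supported in $H=\partial P$, such that
\[
\int_P\Box\varphi\,dv=\int_M\varphi\,d\mu
\qquad\text{for all }\varphi\in C_c^\infty(M).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The left-hand side vanishes if $\supp\varphi$ does not meet $H$. It is therefore
enough to show that it is nonnegative when $\varphi\ge0$. We fix such a $\varphi$
and set $V=\supp\varphi$.

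\step{1. Reduction to a complete region.}
The union of two complete exterior regions $P_1,P_2$ is complete. Indeed, a future
inextendible null geodesic in $\partial(P_1\cup P_2)$ has arbitrarily late points
in one of the closures, say $\overline{P_1}$. By \eqref{past} it lies in
$\overline{P_1}\setminus P_1$, so it is complete. Since $M$ is second countable,
$P$ is the union of an increasing sequence of complete exterior regions. By
dominated convergence we may assume that $P$ is complete and nonempty. We now
reverse time, write $F$ for $P$, and fix $R>0$.

\step{2. The generators are uniformly long.}
For all sufficiently negative $T$, every null geodesic in $\partial F$ from
$\{t=T\}$ to $V$ satisfies $\Lambda>R$. Otherwise there are such geodesics with
$T_j\to-\infty$ and $\Lambda\le R$. Apply Lemma \ref{geod} in each compact set
$J^-(V)\cap\{t\ge T\}$ and take a diagonal subsequence. The limit is a past
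inextendible null geodesic in $\partial F$ with $\Lambda\le R$, which contradicts
completeness. We fix such a $T$, with $V\subset\{t>T+1\}$.

\step{3. Approximation by finitely many light cones.}
Let $A_m$ consist of the first $m$ terms of a dense sequence in $F\cap\{t=T\}$.
The open sets $I^+(A_m)$ increase to $F\cap\{t>T\}$. Indeed, let $x\in F$ with
$t(x)>T$. For small $s>0$ the point $x-s$ is in $F$, hence in the causal future of
a point of $F\cap\{t=T\}$. The open set $I^-(x)$ contains this point, so it meets
some $A_m$.

For large $m$, every null geodesic from $A_m$ to $V\setminus I^+(A_m)$ satisfies
$\Lambda>R$. If not, Lemma \ref{geod} gives a limit geodesic with $\Lambda\le R$
from $\overline F\cap\{t=T\}$ to a point $x\in V$ which belongs to none of the
sets $I^+(A_m)$. Then $x\notin F$. By the time dual of \eqref{past} the geodesic
lies in $\overline F\setminus F$, contrary to Step 2.

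\step{4. Passage to smooth metrics.}
Fix such an $m$ and put $A=A_m$. Let $u$ and $u_k$ be the optical functions of $A$
for $g$ and $g_k$, defined in \eqref{optical}. We claim that, for small $\sigma>0$
and large $k$,
\begin{equation}\label{long}
\begin{array}{c}
\text{if $x\in V$ and $u_k(x)=s\in(-\sigma,\sigma)$, then every null geodesic}\\
\text{of $g_k$ from $A+s$ to $x$ satisfies $\Lambda\ge R$.}
\end{array}
\end{equation}
Otherwise there are counterexamples with $s_j\to0$ and $k_j\to\infty$. By Lemmas
\ref{geod} and \ref{opt}, a subsequence converges to a null geodesic of $g$ with
$\Lambda\le R$, from $A$ to a point $x\in V$ where $u(x)=0$. Then $x\notin I^+(A)$,
contrary to Step 3.

\step{5. Conclusion.}
For small $\sigma$ we also have $J^+(A-2\sigma)\subset F$. Writing $u^\sigma$ for
the truncation of $u$ at the levels $\pm\sigma$, Proposition \ref{slab} gives
\[
\int_M\frac{u^\sigma}{\sigma}\,\Box\varphi\,dv\ge-\frac{N-1}{R}\,C_\varphi,
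\qquad C_\varphi=\int_M|\dv(\varphi\nabla t)|\,dv .
\]
By Lemma \ref{opt}, $u^\sigma/\sigma\to2\one_{I^+(A)}-1$ almost everywhere as
$\sigma\to0$. Since $\int_M\Box\varphi\,dv=0$, we obtain
\[
2\int_{I^+(A_m)}\Box\varphi\,dv\ge-\frac{N-1}{R}\,C_\varphi .
\]
Letting $m\to\infty$ gives the same bound for $2\int_F\Box\varphi\,dv$. As
$C_\varphi$ does not depend on $R$, we conclude by letting $R\to\infty$.
\end{proof}

\section{Second form of the law: the area of cross-sections}\label{sec:strong}

We now turn to \eqref{law}. We suppose

\hyp{H4} $\Sigma_1$ and $\Sigma_2$ are smooth spacelike Cauchy hypersurfaces with
$\Sigma_1\subset I^-(\Sigma_2)$.

\medskip
\noindent The open region between them is $W=I^+(\Sigma_1)\cap I^-(\Sigma_2)$.

\begin{theorem}\label{thm:area}
Assume {\bf (H1)}--{\bf (H4)}. Let $H=\partial P$ and let $\mu$ be the measure of
Theorem \ref{thm:weak}.
\begin{itemize}
\item[(i)] Every compact subset of $H\cap\Sigma_i$ is covered by finitely many
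$(N-1)$-dimensional Lipschitz graphs and has finite area.
\item[(ii)] For every compact set $K\subset M$,
\begin{equation}\label{local}
\A\big(H\cap\Sigma_1\cap J^+(K)\big)+\mu\big(W\cap J^+(K)\big)
\le\A\big(H\cap\Sigma_2\cap J^+(K)\big).
\end{equation}
In particular $\A(H\cap\Sigma_1)+\mu(W)\le\A(H\cap\Sigma_2)$, and \eqref{law}
holds.
\item[(iii)] If $\A(H\cap\Sigma_1)=\A(H\cap\Sigma_2)<\infty$, then $H\cap W$ is
locally the graph of a function in $W^{2,p}$ for all $p<\infty$, hence in
$C^{1,\alpha}$ for all $\alpha<1$. Each of its points lies on a null curve
contained in $H$ which joins $\Sigma_1$ to $\Sigma_2$.
\end{itemize}
\end{theorem}

Before the proof, we express $\mu$ as the divergence of a flux carried by $H$.

\subsection{The flux along the horizon}\label{sec:flux}

Let $F$ be an expanding region and $H=\partial F$. Let $\e>0$ be small. An
\emph{$\e$-box} is a relatively compact chart $(x^0,y)\in I\times\Omega$, centred
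at a point of $H$, in which $\partial_0$ is future directed and the components of
$g$ are within $\e$ of those of the Minkowski metric. Here $\Omega\subset\R^N$ is a
ball and $I$ is an interval of twice its radius.

In a box, the segments with $\Delta x^0>(1+C\e)|\Delta y|$ are future timelike.
Hence
\[
F=\{x^0>r(y)\},\qquad H=\{x^0=r(y)\},
\]
where $r$ is $(1+C\e)$-Lipschitz. At a point where $r$ is differentiable, the
covector $n=dx^0-dr$ is nonnegative on future causal vectors. It vanishes on the
tangent of the null geodesic given by Lemma \ref{gener}, so it is null. Thus
\[
\ell^\alpha=-\sqrt{|\det g|}\;g^{\alpha\beta}n_\beta
\]
is a future null vector tangent to $H$, and $\ell^0=1+O(\e)$. For a smooth
one-form $\omega$ supported in the box, the divergence theorem gives
\begin{equation}\label{flux}
\Fl(\omega):=\int_F\dv(\omega^\sharp)\,dv=\int_\Omega\omega(\ell)(r(y),y)\,dy .
\end{equation}
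So $\Fl$ is a vector-valued Radon measure carried by $H$, and it extends to
bounded Borel one-forms with compact support. In the setting of Theorem
\ref{thm:weak}, $\int\varphi\,d\mu=\Fl(d\varphi)$.

A smooth spacelike Cauchy hypersurface $\Sigma$ is the graph of a smooth function
$t_\Sigma$ over $S$. With $\tau=t-t_\Sigma$, we define the mean fluxes just after
and just before $\Sigma$ by
\[
\Fl^\pm_\delta(\Sigma,\zeta)=
\frac1\delta\,\Fl\big(\zeta\,\one_{\{0<\pm\tau<\delta\}}\,d\tau\big).
\]
The next lemma, proved in Section \ref{sec:prooflem}, is where the interior cones
are used.

\begin{lemma}\label{trace}
Every compact subset of $H\cap\Sigma$ is covered by finitely many Lipschitz graphs
and has finite area. For every continuous $\zeta\ge0$ with compact support,
\[
\limsup_{\delta\to0}\Fl_\delta^+(\Sigma,\zeta)\le\int_{H\cap\Sigma}\zeta\,d\A
\le\liminf_{\delta\to0}\Fl_\delta^-(\Sigma,\zeta).
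\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:area}}

Part (i) is contained in Lemma \ref{trace}.

\step{1. A monotone cut-off function.}
Let $u$ be the optical function \eqref{optical} of $K$, in the original time
orientation. For $0<\sigma<1$ set $\zeta=\min\{1,(1+u/\sigma)_+\}$. By Lemma
\ref{opt}, $\zeta$ is locally Lipschitz and nondecreasing along future causal
curves, and it decreases to $\one_{J^+(K)}$ as $\sigma\to0$. Its support is
contained in $J^+(K-\sigma)$, which meets $\overline W$ in a compact set. We may
thus multiply $\zeta$ by a cut-off function, so that it has compact support and is
unchanged near $\overline W$.

We now reverse time. Then $\Sigma_2$ precedes $\Sigma_1$, and almost everywhere near
$\overline W$ we have $d\zeta\le0$ on future causal vectors. We mollify $\zeta$ in
charts and use a partition of unity. Since $d\zeta$ is bounded and the cones are
continuous, this gives smooth functions $\zeta_j\to\zeta$, uniformly and with
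supports in a fixed compact set, such that
\begin{equation}\label{almost}
d\zeta_j(v)\le\e_j\,dt(v)\quad\text{for all future causal vectors $v$ over }
\overline W,\qquad \e_j\to0 .
\end{equation}

\step{2. The balance of fluxes.}
Let $\tau_i=t-t_{\Sigma_i}$, let $\beta(s)=\min\{s_+,1\}$, and put
\[
\beta_\delta=\beta(\tau_2/\delta)\,\beta(-\tau_1/\delta).
\]
This function increases to $\one_W$ as $\delta\to0$. For small $\delta$, on the
fixed compact set, each factor equals $1$ on the transition layer of the other. We
apply $\int\varphi\,d\mu=\Fl(d\varphi)$ to $\varphi=\zeta_j\beta_\delta$. This is
justified by approximating $\beta$ with smooth functions whose derivatives
converge boundedly and pointwise to $\one_{(0,1)}$. We find
\[
\int\zeta_j\beta_\delta\,d\mu=\Fl(\beta_\delta\,d\zeta_j)
+\Fl_\delta^+(\Sigma_2,\zeta_j)-\Fl_\delta^-(\Sigma_1,\zeta_j).
\]
Since $\ell$ is future causal, \eqref{almost} bounds the first term on the right
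by $C\e_j$. We let $j\to\infty$ and then $\delta\to0$. By Lemma \ref{trace},
\[
\int_W\zeta\,d\mu+\int_{H\cap\Sigma_1}\zeta\,d\A\le\int_{H\cap\Sigma_2}\zeta\,d\A .
\]
All three integrals are finite. Letting $\sigma\to0$ gives \eqref{local}.
Exhausting $M$ by compact sets $K$ completes the proof of (ii).

\step{3. The case of equality.}
In this case $\mu(W)=0$. In a box contained in $W$, take a test function which
depends only on $y$ near $H$. Then \eqref{flux} gives $\partial_i\ell^i=0$ in
$\Omega$, where Latin indices run from $1$ to $N$. This reads
\begin{equation}\label{elliptic}
\partial_i(a^{ij}\partial_jr)=\partial_ia^{i0},\qquad
a^{\alpha\beta}(y)=\big(\sqrt{|\det g|}\,g^{\alpha\beta}\big)(r(y),y).
\end{equation}
The coefficients are Lipschitz and $(a^{ij})$ is uniformly elliptic. By
\cite[Theorem 8.8]{gt}, $r\in W^{2,2}_{\rm loc}$. Then $a^{ij}\partial_{ij}r$ is
bounded, and \cite[Lemma 9.16]{gt} gives $r\in W^{2,p}_{\rm loc}$ for all
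$p<\infty$.

In particular $H\cap W$ is a $C^1$ hypersurface, and $\ell/dt(\ell)$ is a
continuous null vector field tangent to it. By Peano's theorem, a maximal integral
curve passes through each of its points. As $\Sigma_1$ and $\Sigma_2$ are Cauchy,
this curve has two endpoints in $H$. By maximality they are not in $W$, so one is
on $\Sigma_1$ and the other is on $\Sigma_2$. \hfill$\Box$

\begin{remark}
If $g\in C^{l,\alpha}$ with $l\ge1$ and $0<\alpha<1$, the Schauder estimates for
\eqref{elliptic} give $r\in C^{l+1,\alpha}$ in (iii). Under {\bf (H1)} alone, $r$
need not be $C^2$. To see this, take the region $\{t<y^1\}$ in the flat spacetime
$\R^{1,1}\times\mathbb T^{N-1}$, and pull everything back by a suitable $C^{1,1}$
diffeomorphism equal to the identity outside a compact set. We do not decide
whether $r$ is always $C^{1,1}$.
\end{remark}

\subsection{Proof of Lemma \ref{trace}}\label{sec:prooflem}

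Fix a small $\e$. Since $\Sigma$ is spacelike, each point of $H\cap\Sigma$ is the
centre of an $\e$-box in which $x^0=a\tau$ for a constant $a>0$. Set
$E=\{r<0\}\subset\Omega$. By Theorem \ref{cone}, $E$ has wide interior cones, and
its boundary in $\Omega$ is $\{r=0\}$, which represents $H\cap\Sigma$. On this set
the measures $\A$ and $\Hc^{N-1}$ agree up to a factor $1+O(\e)$. The first
assertion thus follows from Proposition \ref{mink}.

If $\supp\zeta$ does not meet $H\cap\Sigma$, both fluxes vanish for small $\delta$.
By a partition of unity, it is then enough to prove the inequalities up to a
factor $1+O(\e)$ when $\zeta$ is supported in one box. With $\delta'=a\delta$,
\[
\Fl^\pm_\delta(\Sigma,\zeta)=\frac1{\delta'}\int_{\{0<\pm r<\delta'\}}
\zeta(r(y),y)\,\ell^0\,dy .
\]

Let $d$ be the Euclidean distance to $\{r=0\}$. The Lipschitz bound gives
$|r|\le(1+C\e)d$. Conversely, let $y$ stay in a compact subset of $\Omega$, with
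$r(y)>0$ small. Follow the null geodesic of Lemma \ref{gener} backwards from
$(r(y),y)$. It stays in $H$ and satisfies $|dy/dx^0|\le1+C\e$ until it meets
$\{x^0=0\}$. Hence $d(y)\le(1+C\e)r(y)$. On compact subsets of $\Omega$ and for
small $\delta$, we therefore have
\begin{align*}
\{0<r<\delta'\}&\subset\{d<(1+C\e)\delta'\}\setminus E,\\
\{-\delta'<r<0\}&\supset\{d<\delta'/(1+C\e)\}\cap E .
\end{align*}
The integrand is nonnegative, so we may pass to the sets on the right. These
locally have measure $O(\delta)$ by Proposition \ref{mink}. Replacing
$\zeta(r(y),y)$ by $\zeta(0,y)$ on them costs $o(1)$. Since $\ell^0=1+O(\e)$, the
inequalities follow from \eqref{minkineq}. \hfill$\Box$

\section{Optical functions, slab estimates and interior cones}\label{sec:tech}

Assumption {\bf (H1)} is in force throughout this section.

\subsection{Smooth approximations and their geodesics}

\begin{lemma}\label{approx}
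There are smooth Lorentzian metrics $g_k$, with cones narrower than those of
$\hat g$ and with $\partial_t$ timelike, such that the following holds.
\begin{itemize}
\item[(i)] $g_k\to g$ locally uniformly. In every chart, $Dg_k$ is locally
uniformly bounded and $Dg_k\to Dg$ almost everywhere. If $x_j\to x$ and
$k_j\to\infty$, the cluster points of $Dg_{k_j}(x_j)$ belong to $\partial g(x)$.
\item[(ii)] If the null energy condition holds in $U$, the functions
\[
f_k(x)=\max\big\{(-\Ric_k(v,v))_+:\ v\in T_xM,\ g_k(v,v)=0,\ dt(v)=1\big\}
\]
are locally uniformly bounded in $U$ and tend to $0$ almost everywhere in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a family of functions \emph{negligible} if it is bounded in
$L^\infty_{\rm loc}$ and tends to $0$ almost everywhere as $\e\to0$.

\step{1. Mollification in one chart.}
Let $g^\e=g*\rho_\e$, where $\rho$ is an even, nonnegative, smooth kernel with
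compact support. At a Lebesgue point of $Dg$ the metric is differentiable. It
follows that
\begin{equation}\label{negl}
\e^{-1}(g^\e-g),\quad Dg^\e-Dg,\quad \e D^2g^\e\quad\text{are negligible.}
\end{equation}
If the chart is small, the Gram--Schmidt process gives an orthonormal frame
$e_0(G),\dots,e_N(G)$, smooth in the matrix $G$ on a convex neighbourhood of the
values of $g$. The vectors $Y(G)=e_0(G)+\xi^ie_i(G)$, for $\xi\in\mathbb S^{N-1}$,
represent all the null directions of $G$. For a Lipschitz metric $G$, the Leibniz
rule gives
\begin{equation}\label{structure}
\Rc[G]:=\Ric_G(Y(G),Y(G))=\partial_\alpha\big(b^\alpha(G)\cdot DG\big)+q(G)(DG,DG),
\end{equation}
where $b^\alpha$ and $q$ are smooth in $(G,\xi)$. The estimates below are uniform
in $\xi$.

We claim that $\Rc[g^\e]-\Rc[g]*\rho_\e$ is negligible. For the quadratic terms
this is clear at Lebesgue points of $Dg$. The other terms give, at the point $x$,
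\begin{multline*}
\partial_\alpha\big(b^\alpha(g^\e)\big)(x)\cdot Dg^\e(x)\\
+\int\big[b^\alpha(g^\e(x))-b^\alpha(g(x'))\big]\cdot Dg(x')\,
\partial_\alpha\rho_\e(x-x')\,dx' .
\end{multline*}
The bracket is $O(\e)$, so this expression is bounded. At a Lebesgue point $x$ of
$Dg$, the bracket equals $D(b^\alpha\circ g)(x)(x-x')+o(\e)$, and $Dg(x')$ may be
replaced by $Dg(x)$ with an error $o(1)$. Since
$\int z^\beta\partial_\alpha\rho_\e(z)\,dz=-\delta_\alpha^\beta$, the integral
tends to $-\partial_\alpha(b^\alpha\circ g)(x)\cdot Dg(x)$. This cancels the limit
of the first term and proves the claim.

On compact subsets of $U$ we have $\Rc[g]*\rho_\e\ge0$ for small $\e$. So the
negative part of $\Ric_{g^\e}$ on bounded $g^\e$-null vectors is negligible in $U$.
This conclusion, like \eqref{negl}, remains true when the tensor $g^\e$ is
expressed in another chart.

\step{2. Gluing.}
Take a locally finite partition of unity $(\chi_i)$, with compact supports
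contained in such charts, and let $g_i^\e$ be the mollification in the $i$-th
chart. Set $g_k=\sum_i\chi_i\,g_i^{\min\{\e_i,1/k\}}$. If the numbers $\e_i$ are
small enough, every $g_k$ is Lorentzian and has the required cones.

On a compact set and for large $k$, all the parameters equal $\e=1/k$. Since
$\sum\chi_i=1$, \eqref{negl} shows that
\[
g_k-g_i^\e=O(\e),\qquad Dg_k-\sum_i\chi_iDg_i^\e=O(\e),
\]
and that $Dg_k-Dg$ and $D^2g_k-\sum_i\chi_iD^2g_i^\e$ are negligible. In its own
chart $Dg_i^\e$ is a local average of $Dg$, and $Dg$ transforms affinely under
changes of chart. As $\partial g(x)$ is convex, (i) follows.

For smooth $G$, \eqref{structure} has the form
$b(G)\cdot D^2G+\tilde q(G)(DG,DG)$. The products
$(b(g_k)-b(g_i^\e))\cdot D^2g_i^\e$ are negligible by \eqref{negl}. Hence
$\Rc[g_k]-\sum_i\chi_i\Rc[g_i^\e]$ is negligible, and (ii) follows from Step 1.
\end{proof}

The level sets of $t$ are Cauchy hypersurfaces for every $g_k$.

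\begin{lemma}\label{geod}
Let $K$ be compact. Consider null geodesic segments of $g$ or of one of the $g_k$
which are contained in $K$ and satisfy $dt(\gamma')=1$ at some point.
\begin{itemize}
\item[(i)] There is $C=C(K)$ such that $1/C\le dt(\gamma')\le C$, the interval of
definition has length at most $C$, and $|\gamma'|+|\gamma''|\le C$ in a fixed
finite family of charts.
\item[(ii)] Let $\gamma_j$ be such geodesics of $g$, or of $g_{k_j}$ with
$k_j\to\infty$, normalized at their future endpoints and not shrinking to a point.
A subsequence converges in $C^1$ to a null geodesic $\gamma$ of $g$, and
$\Lambda(\gamma_j)\to\Lambda(\gamma)$ along it.
\end{itemize}
\end{lemma}

\begin{proof}
Causality gives $|\gamma'|\le C\,dt(\gamma')$. The Christoffel symbols are
uniformly bounded, so $|\gamma''|\le C\,dt(\gamma')^2$. Thus $\log dt(\gamma')$ is a
uniformly Lipschitz function of $t$, and (i) follows.

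By Ascoli's theorem, a subsequence converges in $C^1$, together with its intervals
of definition, and $\gamma_j''\rightharpoonup\gamma''$ weakly. The velocity of
$\gamma$ is null and future directed. For almost every $\lambda$, the distance from
$\gamma_j''(\lambda)$ to the convex set in \eqref{geo} tends to $0$, by Lemma
\ref{approx}(i) or by the upper semicontinuity of $\partial g$. Mazur's lemma gives
\eqref{geo}.
\end{proof}

\subsection{Some properties of optical functions}

The \emph{optical function} of a compact set $K$ is
\begin{equation}\label{optical}
u(x)=\max\big(\{-1\}\cup\{s\in[-1,1]:\ x\in J^+(K+s)\}\big).
\end{equation}
The maximum exists by (C2). We define $u_k$ in the same way with $g_k$. For the
metric associated with \eqref{eik}, this is the control formula for a solution of
that equation.

\begin{lemma}\label{opt}
The function $u$ is locally Lipschitz and nondecreasing along future causal
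curves. For $|s|<1$,
\[
\{u\ge s\}=J^+(K+s),\qquad\{u>s\}=I^+(K+s),
\]
and $\{u=s\}$ has measure zero. The same holds for $u_k$ and $g_k$, and $u_k\to u$
locally uniformly.
\end{lemma}

\begin{proof}
Monotonicity and the two identities follow from (C1), because $\partial_t$ is
timelike. They imply that $\{u=s\}$ meets each line $\R\times\{y\}$ at most once,
so this set has measure zero.

In a chart $(t,y)$, the causal curves parametrized by $t$ are the solutions of
\[
\dot y=B_0(t,y)+B_1(t,y)\,a(t),\qquad|a(t)|\le1,
\]
where the centre $B_0$ and the positive symmetric matrix $B_1$ describing the
ellipsoid of causal velocities are locally Lipschitz. Let $x,x'$ lie in a compact
set, at a small distance $\delta$, with $s=u(x)>-1$. Take a causal curve from some
$p\in K+s$ to $x$. Solve the system backwards from $x'$ with the same control,
extended by $0$, down to the time $\min\{t(p),t(x')\}$. By Gronwall's lemma, used
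in a bounded number of consecutive charts, we reach a point $p'\in J^-(x')$ within
$C\delta$ of $p$. As $\partial_t$ is timelike, $p'\in J^+(p-C'\delta)$. Thus
$u(x')\ge u(x)-C'\delta$, which is the Lipschitz bound. These arguments also apply
to $g_k$.

Let $x_j\to x$ and $k_j\to\infty$. By (C2) for $\hat g$ and by (C3),
$\limsup u_{k_j}(x_j)\le u(x)$. If $-1<s<u(x)$, a piecewise $C^1$ timelike curve
joins $K+s$ to $x$. It remains timelike under small changes of the metric and of
its endpoint, so $u_{k_j}(x_j)\ge s$ for large $j$. This proves the convergence.
\end{proof}

The next lemma can also be deduced from the regularity of maximizing curves proved
in \cite{lls}.

\begin{lemma}\label{gener}
Let $F$ be an expanding region, $x\in\partial F$ and $T<t(x)$. There is a null
geodesic contained in $\partial F$ from $\{t=T\}$ to $x$.
\end{lemma}

\begin{proof}
Take $x_j\in F$ tending to $x$, and $p_j\in F\cap\{t=T\}\cap J^-(x_j)$. By (C2), a
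subsequence of $(p_j)$ tends to a point $p\in\overline F\cap J^-(x)$. Since
$I^+(p)\subset F$, the optical function of $\{p\}$ vanishes at $x$. Hence
$s_k=u_k(x)\to0$. As $x\in J_k^+(p+s_k)\setminus I_k^+(p+s_k)$, a null geodesic of
$g_k$ joins $p+s_k$ to $x$. Lemma \ref{geod} gives a null geodesic of $g$ from $p$
to $x$. It lies in $\overline F$, and it avoids $F$ because $x\notin F$.
\end{proof}

\subsection{Estimate on a slab of level sets}

\begin{proposition}\label{slab}
Let $A\subset\{t=T\}$ be finite, with optical functions $u$ and $u_k$, and let
$0<\sigma<1/2$. Assume the null energy condition in an open set containing
$J^+(A-2\sigma)$. Let $\varphi\ge0$ be smooth with compact support
$V\subset\{t>T+1\}$, and suppose that \eqref{long} holds for some $R>0$ and all
large $k$. Then $u^\sigma=\max\{-\sigma,\min\{u,\sigma\}\}$ satisfies
\[
\int_Mu^\sigma\,\Box\varphi\,dv\ge
-\frac{(N-1)\sigma}{R}\int_M|\dv(\varphi\nabla t)|\,dv .
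\]
\end{proposition}

\begin{proof}
Fix $T'>\max_Vt$ and consider the compact set $K'=J^+(A-2\sigma)\cap\{t\le T'\}$.
The sets $\{u_k>-\sigma,\ t\le T'\}$ lie in a fixed compact set, by (C2) for
$\hat g$. By Lemma \ref{opt} they lie in $K'$ for large $k$. We consider only such
$k$, and the constants below do not depend on $k$.

\step{1. Parametrization of the slab.}
Let $Z$ be the $N$-dimensional manifold of $g_k$-null vectors $z$ with
$g_k(z,\partial_t)=-1$, based at a point of $A+s$ for some
$s=s(z)\in(-\sigma,\sigma)$. Let $\Psi(z,\lambda)=\gamma_z(\lambda)$ be the geodesic
of $g_k$ with initial velocity $z$. Along it $u_k$ is nondecreasing and starts at
$s(z)$. As long as $t\le T'$ it stays in $K'$, so that $\lambda\le C$ and
$dt(\gamma_z')\le C$ by Lemma \ref{geod}. Set
\begin{gather*}
c(z)=\max\{\lambda\ge0:\ u_k(\gamma_z(\lambda))=s(z),\ t(\gamma_z(\lambda))\le T'\},\\
\mathcal D=\{(z,\lambda):\ 0<\lambda<c(z)\}.
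\end{gather*}
The function $c$ is upper semicontinuous.

We recall from \cite[Chapter 10]{on} that, for a smooth metric, the endpoints of a
causal curve are chronologically related unless the curve is an unbroken null
geodesic with no conjugate point before its end. This has three consequences.

First, every $x\in V$ with $|u_k(x)|<\sigma$ equals $\Psi(z,\lambda)$ for some
$0<\lambda\le c(z)$. The graph of $c$ has measure zero, so almost every such $x$
belongs to $\Psi(\mathcal D)$. Second, there are no conjugate points in
$\mathcal D$. Third, $\Psi$ is injective on $\mathcal D$. Indeed, two preimages of
$x$ have the same value $s=u_k(x)$. If the two geodesics had different directions
at $x$, they would enter $I_k^+(A+s)$ immediately after $x$. So they have the same
direction, and they coincide because both start on $\{t=T+s\}$.

\step{2. The Jacobian.}
Take local coordinates $(s,\omega^1,\dots,\omega^{N-1})$ on $Z$, and let $Y_s,Y_i$
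be the corresponding partial derivatives of $\Psi$. Since all the geodesics are
null, the products $g_k(Y,\gamma_z')$ do not depend on $\lambda$. Their values at
$\lambda=0$ give
\begin{equation}\label{gauss}
g_k(Y_s,\gamma_z')=-1,\qquad g_k(Y_i,\gamma_z')=0 .
\end{equation}
Computing the Gram determinant of $(Y_s,\gamma_z',Y_i)$, we find
\[
\Psi^*dv_k=\mathcal J\,dz\,d\lambda,\qquad
\mathcal J=\sqrt{\det g_k(Y_i,Y_j)},\quad dz=ds\,d\omega .
\]
There are no conjugate points, so $\mathcal J>0$ on $\mathcal D$. The function
$u_k\circ\Psi-s$ is nonnegative and vanishes on $\mathcal D$. With \eqref{gauss},
this shows that
\begin{equation}\label{grad}
\nabla_ku_k=-\gamma_z'(\lambda)
\end{equation}
at each point of $\Psi(\mathcal D)$ where $u_k$ is differentiable.

\step{3. The Raychaudhuri inequality.}
On $\mathcal D$, the expansion $\theta=\partial_\lambda\log\mathcal J$ satisfies
\[
\partial_\lambda\theta\le-\frac{\theta^2}{N-1}-\Ric_k(\gamma_z',\gamma_z')
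\le-\frac{\theta^2}{N-1}+C_0f_k(\gamma_z).
\]
Set $e(z,\lambda)=C_0\int_0^\lambda f_k(\gamma_z(\lambda'))\,d\lambda'$. Then
$w=\theta-e$ is nonincreasing in $\lambda$. If $w(\lambda)>0$, we have $0<w\le\theta$
on $(0,\lambda]$, hence $(1/w)'\ge1/(N-1)$ there. In all cases,
\begin{equation}\label{ric}
\theta\le\frac{N-1}{\lambda}+e\quad\text{on }\mathcal D .
\end{equation}

\step{4. The error is small in the mean.}
By Lemma \ref{approx}, $f_k\le C$ on $K'$, so $e\le C$. Fix $\eta>0$. By
\eqref{ric}, $\theta$ is bounded above for $\lambda\ge\eta$, so that
$\mathcal J(z,\lambda)\le C_\eta\,\mathcal J(z,\lambda')$ whenever
$\eta\le\lambda'\le\lambda<c(z)$. Splitting the integral which defines $e$ at
$\eta$, we get
\[
e\,\mathcal J(z,\lambda)\le C\eta\,\mathcal J(z,\lambda)
+C_\eta\int_0^{c(z)}f_k(\gamma_z(\lambda'))\,\mathcal J(z,\lambda')\,d\lambda' .
\]
We integrate over $\mathcal D$. Since $c\le C$ and $\Psi$ is injective,
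\[
\int_{\mathcal D}e\,\mathcal J\,dz\,d\lambda\le
C\eta\int_{K'}dv_k+C_\eta\int_{K'}f_k\,dv_k .
\]
The last integral tends to $0$ by Lemma \ref{approx}. As $\eta$ is arbitrary,
\begin{equation}\label{mean}
\int_{\mathcal D}e\,\mathcal J\,dz\,d\lambda\to0\quad\text{as }k\to\infty .
\end{equation}

\step{5. Integration along the geodesics.}
Almost everywhere, $\nabla_ku_k^\sigma=\one_{\{|u_k|<\sigma\}}\nabla_ku_k$. By Step 1
and \eqref{grad},
\[
\int_Mu_k^\sigma\,\Box_k\varphi\,dv_k
=\int_{\mathcal D}\partial_\lambda(\varphi\circ\Psi)\,\mathcal J\,dz\,d\lambda .
\]
We integrate by parts in $\lambda$. The function $\varphi\circ\Psi$ vanishes near
$\lambda=0$, and the boundary term at the upper end is nonnegative. By \eqref{ric}
and \eqref{mean},
\begin{equation}\label{main}
\int_Mu_k^\sigma\,\Box_k\varphi\,dv_k\ge
-(N-1)\int_{\mathcal D}\frac{\varphi\circ\Psi}{\lambda}\,\mathcal J\,dz\,d\lambda-o(1).
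\end{equation}

\step{6. The remaining term is a time derivative.}
Where $\varphi\circ\Psi\ne0$, assumption \eqref{long} says that
$\lambda\,dt(\gamma_z'(\lambda))\ge R$. We now argue as in
\cite[Proposition 5.5]{bclm}. By \eqref{grad},
\begin{align*}
R\int_{\mathcal D}\frac{\varphi\circ\Psi}{\lambda}\,\mathcal J\,dz\,d\lambda
&\le-\int_M\varphi\,g_k(\nabla_kt,\nabla_ku_k^\sigma)\,dv_k\\
&=\int_Mu_k^\sigma\,\dv_k(\varphi\nabla_kt)\,dv_k
\le\sigma\int_M|\dv_k(\varphi\nabla_kt)|\,dv_k .
\end{align*}
We insert this in \eqref{main} and let $k\to\infty$. Lemmas \ref{approx}(i) and
\ref{opt} allow us to use dominated convergence on both sides.
\end{proof}

\subsection{Minkowski contents of sets with wide interior cones}

For $y\in\R^N$, $\nu\in\mathbb S^{N-1}$, $0<\kappa<1$ and $h>0$, consider the open
cone
\[
\mathcal C_{\nu,y}^{\kappa,h}=\{y+w:\ w\cdot\nu>\kappa|w|,\ |w|<h\}.
\]

\begin{definition}
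Let $E\subset\Omega$ be open subsets of $\R^N$, and let $\partial E$ denote the
boundary of $E$ in $\Omega$. We say that $E$ has wide interior cones if, for every
compact $K\subset\partial E$ and every $\kappa\in(0,1)$, there is $h>0$ such that
each $y\in K$ admits a direction $\nu$ with
$\mathcal C_{\nu,y}^{\kappa,h}\subset E$.
\end{definition}

\begin{proposition}\label{mink}
Let $E$ have wide interior cones, and let $d$ be the distance to $\partial E$. Every
compact subset of $\partial E$ is a finite union of compact Lipschitz graphs. On
compact subsets of $\Omega$ the set $\{d<\delta\}$ has measure $O(\delta)$. For every
nonnegative $\zeta\in C_c(\Omega)$,
\begin{equation}\label{minkineq}
\limsup_{\delta\to0}\frac1\delta\int_{\{d<\delta\}\setminus E}\zeta
\le\int_{\partial E}\zeta\,d\Hc^{N-1}
\le\liminf_{\delta\to0}\frac1\delta\int_{\{d<\delta\}\cap E}\zeta .
\end{equation}
\end{proposition}

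\begin{proof}
Let $K$ be the intersection of $\partial E$ with an arbitrary compact neighbourhood
of $\supp\zeta$ in $\Omega$. Fix $\kappa<1/4$ and the corresponding $h$.

\step{1. Finitely many axes.}
This step follows \cite[Theorem 5.8]{bclm}. Choose a finite $\kappa$-dense family
$(\nu_i)$ in $\mathbb S^{N-1}$. The sets
$K_i=\{y\in K:\mathcal C_{\nu_i,y}^{2\kappa,h}\subset E\}$ cover $K$, and they are
compact because the cones are open. Subdividing them and repeating axes, we may
assume that their diameters are less than $h$.

Two points $y,y'\in K_i$ are not in $E$, so neither lies in the cone of the other.
Thus $|(y-y')\cdot\nu_i|\le2\kappa|y-y'|$, and the orthogonal projection $\pi_i$ on
$\nu_i^\perp$ satisfies
\begin{equation}\label{proj}
|\pi_i(y-y')|\ge(1-4\kappa^2)^{1/2}|y-y'| .
\end{equation}
So each $K_i$ is a Lipschitz graph, and $\Hc^{N-1}(K)<\infty$.

\step{2. The inner bound.}
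Choose pairwise disjoint compact sets $B_i\subset K_i$ which cover $K$ up to a set of
$\Hc^{N-1}$-measure at most $\kappa$. For small $\delta$, the sets
$B_i+(0,\delta)\nu_i$ are disjoint and contained in $\{d<\delta\}\cap E$. Fubini's
theorem and \eqref{proj} give
\[
\liminf_{\delta\to0}\frac1\delta\int_{\{d<\delta\}\cap E}\zeta\ge
(1-4\kappa^2)^{\frac{N-1}2}
\Big(\int_{\partial E}\zeta\,d\Hc^{N-1}-\kappa\max\zeta\Big).
\]
Letting $\kappa\to0$ proves the second inequality in \eqref{minkineq}.

\step{3. The outer bound.}
We use \cite[Theorem 3.2.39]{fed}: if a closed set $B\subset\R^N$ is a Lipschitz
image of a bounded subset of $\R^{N-1}$, then
\[
\frac1{2\delta}\,\Lc^N(\{{\rm dist}(\cdot,B)<\delta\})\to\Hc^{N-1}(B).
\]
By Step 1 this applies to every compact $B\subset K$. Taking $B=K$ gives the bound
$O(\delta)$.

For $0<a'<a$ and small $\delta$, the set $\{\zeta>a,\ d<\delta\}$ lies in the
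$\delta$-neighbourhood of $K\cap\{\zeta\ge a'\}$. Letting $\delta\to0$ and then
$a'\to a$, we get
\[
\limsup_{\delta\to0}\frac1\delta\,\Lc^N(\{\zeta>a,\ d<\delta\})
\le2\Hc^{N-1}(K\cap\{\zeta\ge a\}).
\]
The quotients are bounded uniformly in $a$, so we may integrate in $a$ and use
Fatou's lemma:
\[
\limsup_{\delta\to0}\frac1\delta\int_{\{d<\delta\}}\zeta
\le2\int_{\partial E}\zeta\,d\Hc^{N-1}.
\]
Subtracting the inner bound proves the first inequality in \eqref{minkineq}.
\end{proof}

\subsection{The interior cone property of expanding regions}

As in \cite[Theorem 5.9]{bclm}, the cones are swept out by the futures of earlier
points of an extremal trajectory. No energy condition is needed.

\begin{theorem}\label{cone}
Let $F$ be an expanding region, written as $\{x^0>r(y)\}$ in an $\e$-box
$I\times\Omega$ with $\e$ small. Then $E=\{r<0\}$ has wide interior cones, and
$\partial E=\{r=0\}$.
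\end{theorem}

\begin{proof}
Fix a compact set $K\subset\{r=0\}$ and $\kappa\in(0,1)$. All the constants below are
uniform for $y\in K$.

\step{1. The axis.}
Let $x=(0,y)$. Lemma \ref{gener} gives a null geodesic $\gamma$ in $\partial F$ from
$\{t=t(x)-1\}$ to $x$. We parametrize it so that $\gamma(0)=x$ and $v=\gamma'(0)$
satisfies $dt(v)=1$. By Lemma \ref{geod},
\[
\gamma(-\lambda)=x-\lambda v+O(\lambda^2)\quad\text{for small }\lambda>0 .
\]
We identify $w\in\R^N$ with $(0,w)$. A null vector is never orthogonal to a spacelike
hyperplane. By compactness, there is therefore $c_0>0$ such that
\[
g_x(v,w)=-c\,\nu\cdot w\quad\text{for all }w\in\R^N,
\]
for some $\nu\in\mathbb S^{N-1}$ and some $c\ge c_0$.

\step{2. The cone.}
Let $w\cdot\nu>\kappa|w|$. Put $\lambda=L|w|$ with $L=2/(c_0\kappa)$, and consider
the segment from $\gamma(-\lambda)$ to $x+w$. Its direction is
\[
\xi=\lambda v+w+O(|w|^2),
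\]
and its points $x'$ are within $O(|w|)$ of $x$. Since $g$ is Lipschitz and
$g_x(w,w)\le2|w|^2$,
\[
g_{x'}(\xi,\xi)=2\lambda\,g_x(v,w)+g_x(w,w)+O(|w|^3)\le-2|w|^2+O(|w|^3).
\]
Moreover $\xi^0=\lambda v^0+O(\lambda^2)$, with $v^0$ bounded below by a positive
constant. So there is $h>0$ such that, when $|w|<h$, the segment stays in the box and
is future timelike. Then $x+w\in I^+(\overline F)\subset F$. This means that
$\mathcal C_{\nu,y}^{\kappa,h}\subset E$.

In particular $\{r=0\}\subset\partial E$. The opposite inclusion follows from the
continuity of $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acv} L. Ambrosio, A. Colesanti and E. Villa,
\emph{Outer Minkowski content for some classes of closed sets},
Math. Ann. 342 (2008), 727--748.

\bibitem{bclm} G. Barles, P. Cardaliaguet, O. Ley and A. Monteillet,
\emph{Uniqueness results for nonlocal Hamilton--Jacobi equations},
J. Funct. Anal. 257 (2009), 1261--1287; arXiv:0803.2480.

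\bibitem{bs} A. N. Bernal and M. S\'anchez,
\emph{Smoothness of time functions and the metric splitting of globally hyperbolic
spacetimes}, Comm. Math. Phys. 257 (2005), 43--50.

\bibitem{bsc} M. Braun and M. S\'alamo Candal,
\emph{Comparison theory for Lipschitz spacetimes}, arXiv:2603.24195.

\bibitem{cghks} M. Calisti, M. Graf, E. Hafemann, M. Kunzinger and R. Steinbauer,
\emph{Hawking's singularity theorem for Lipschitz Lorentzian metrics},
arXiv:2501.18450.

\bibitem{clm} P. Cardaliaguet, O. Ley and A. Monteillet,
\emph{Viscosity solutions for a polymer crystal growth model},
Indiana Univ. Math. J. 60 (2011), 895--936; arXiv:1003.1059.

\bibitem{cmm} F. Cavalletti, D. Manini and A. Mondino,
\emph{On the geometry of synthetic null hypersurfaces}, arXiv:2506.04934.

\bibitem{cc} J. Cheeger and T. H. Colding,
\emph{Lower bounds on Ricci curvature and the almost rigidity of warped products},
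Ann. of Math. 144 (1996), 189--237.

\bibitem{cdgh} P. T. Chru\'sciel, E. Delay, G. J. Galloway and R. Howard,
\emph{Regularity of horizons and the area theorem},
Ann. Henri Poincar\'e 2 (2001), 109--178.

\bibitem{cg} P. T. Chru\'sciel and J. D. E. Grant,
\emph{On Lorentzian causality with continuous metrics},
Classical Quantum Gravity 29 (2012), 145001.

\bibitem{fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{gt} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{graf} M. Graf,
\emph{Singularity theorems for $C^1$-Lorentzian metrics},
Comm. Math. Phys. 378 (2020), 1417--1450.

\bibitem{gkos} M. Graf, E.-A. Kontou, A. Ohanyan and B. Schinnerl,
\emph{Hawking-type singularity theorems for worldvolume energy inequalities},
arXiv:2209.04347.

\bibitem{haw} S. W. Hawking,
\emph{Gravitational radiation from colliding black holes},
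Phys. Rev. Lett. 26 (1971), 1344--1346.

\bibitem{he} S. W. Hawking and G. F. R. Ellis,
\emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{ket} C. Ketterer,
\emph{Characterization of the null energy condition via displacement convexity of
entropy}, J. Lond. Math. Soc. 109 (2024).

\bibitem{lls} C. Lange, A. Lytchak and C. S\"amann,
\emph{Lorentz meets Lipschitz}, Adv. Theor. Math. Phys. 25 (2021), 2141--2170.

\bibitem{min} E. Minguzzi,
\emph{Area theorem and smoothness of compact Cauchy horizons},
Comm. Math. Phys. 339 (2015), 57--98.

\bibitem{on} B. O'Neill,
\emph{Semi-Riemannian Geometry with Applications to Relativity},
Academic Press, 1983.

\bibitem{sae} C. S\"amann,
\emph{Global hyperbolicity for spacetimes with continuous metrics},
Ann. Henri Poincar\'e 17 (2016), 1429--1455.

\bibitem{ste} R. Steinbauer,
\emph{Every Lipschitz metric has $C^1$-geodesics},
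Classical Quantum Gravity 31 (2014), 057001.

\end{thebibliography}

\end{document}
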